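\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\reals}{\mathbb R}
\newcommand{\Sym}{\mathfrak S}

\begin{document}

\title[The Grone-Merris inequalities in every representation]
{The Grone-Merris inequalities in every representation of the
symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The Grone-Merris-Bai theorem bounds the largest eigenvalue of a sum
of transpositions in the hook representations of the symmetric group.
We prove the same bound in every irreducible representation. For all
Young diagrams outside a thin family, and for all token graphs, we
sharpen it to a bound with an optimal constant.
\end{abstract}

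Let $G=(V,E)$ be a simple graph on $V=\{1,\dots,n\}$, with degrees
$d_v$ and Laplacian eigenvalues $\lambda_1\ge\dots\ge\lambda_n=0$.
Let $d_i'$ be the number of vertices of degree at least $i$. Grone
and Merris \cite{GM} conjectured that $\mathbf d'$ majorizes
$\lambda$, and this was proved by Bai.

\begin{theorem}[Bai \cite{Bai}]\label{thm:bai}
For $1\le k\le n$,
$$
\sum_{i=1}^k\lambda_i\le\sum_{i=1}^k d_i'=\sum_{v\in V}\min(d_v,k).
$$
\end{theorem}

The left-hand side is a single eigenvalue of a larger operator. In
the group algebra of the symmetric group $\Sym_n$, put
$$
\Delta_G=\sum_{uv\in E}\bigl(1-(uv)\bigr).
$$
Up to sign, this is the generator of the interchange process on $G$.
For a partition $\mu$ of $n$, let $\Lambda_\mu(G)$ be the largest
eigenvalue of $\Delta_G$ in the irreducible representation $[\mu]$;
see \S\ref{sec:def} for notation.

\begin{theorem}[Bacher \cite{Bacher}]\label{thm:bacher}
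If $\mu=(n-k,1^k)$ is a hook, then
$\Lambda_\mu(G)=\lambda_1+\dots+\lambda_k$. \qed
\end{theorem}

So Theorem \ref{thm:bai} is a statement about the hooks. The other
representations can have larger eigenvalues. For the complete
bipartite graph with two equal sides and $n\ge6$, one has
$\Lambda_{(n-2,2)}=2n-2$, while $\lambda_1+\lambda_2=3n/2$.

We ask for which numbers $\tau$ the inequality
$\Lambda_\mu(G)\le\sum_v\min(d_v,\tau)$ holds for all $G$. The
complete graph $K_n$ shows that $\tau$ must be at least
$$
\tau_\mu=\frac{\Lambda_\mu(K_n)}{n}
=\frac{n-1}{2}-\frac1n\sum_{(i,j)\in\mu}(j-i).
$$
One has $\tau_\mu\le n-\mu_1$, with equality exactly for hooks.

\begin{maintheorem}
Let $G$ be a graph on $n$ vertices, let $\mu$ be a partition of $n$,
and let $k=n-\mu_1$.
\begin{enumerate}
\item For every $\mu$, we have $\Lambda_\mu(G)\le d_1'+\dots+d_k'$.
\item For every $\mu$, we have
$\Lambda_\mu(G)\le\sum_v\min(d_v,\tau_\mu+1)$.
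\item If $\mu$ is a hook, or has two rows, or has two columns, or
contains a $3\times3$ square, then
$$
\Lambda_\mu(G)\le\sum_{v\in V}\min(d_v,\tau_\mu),
$$
and $\tau_\mu$ cannot be replaced by a smaller number.
\end{enumerate}
\end{maintheorem}

Part (1) extends Theorem \ref{thm:bai} to all representations. Part
(3) omits fewer than $n^3$ of the partitions of $n$. We have not been
able to prove (3) for those; for them, (1) and (2) determine the best
$\tau$ to within $1$.

The theorem has a consequence that does not mention representations.
Place $k$ tokens on distinct vertices of $G$. Call two different
placements adjacent if one arises from the other by exchanging the
contents of the two ends of an edge. This defines a graph
$\widetilde F_k(G)$ if the tokens are labelled, and the \emph{token
graph} $F_k(G)$ if they are not.

\begin{corollary}\label{cor:tokens}
For $1\le k<n$,
$$
\lambda_1(G)+\dots+\lambda_k(G)\le\lambda_1(\widetilde F_k(G))
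\le d_1'+\dots+d_k'.
$$
For $1\le k\le n/2$,
$$
\lambda_1(F_k(G))\le\sum_{v\in V}
\min\Bigl(d_v,\frac{k(n-k+1)}{n}\Bigr).
$$
\end{corollary}

The first line is an equality for threshold graphs, by
\cite{Merris}, and the second for complete graphs.

\medskip

See \cite{CCYZ} for the equality cases of Theorem \ref{thm:bai},
\cite{KT} for a proof of Brouwer's conjecture from it, and
\cite{Lew1} for other degree bounds. The generalization to
simplicial complexes proposed in \cite{DR} is false
\cite{Huang,ZSF}, although a version with face degrees holds
\cite{ZSF}. The closest results beyond hooks that we know are those
of Alon and Kozma \cite{AK}, who bound $\Lambda_\mu$ in terms of
$n-\mu_1$ for stars and matchings, and the bound
$\lambda_1(F_k(G))\le|E|+k$ of Bakshi, Basu, Kothari and Li
\cite{BBKL}. The latter was conjectured in \cite{APS} and
approximated in \cite{Lew2}, and neither it nor the bound of
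Corollary \ref{cor:tokens} dominates the other.

The reduction to split graphs is due to Bai, and we use it in the
form given by Kothari and Tudose \cite{KT}. Stars are estimated by
Jucys-Murphy elements as in \cite{AK}, and the decomposition in
\S\ref{sec:split} was used by Cesi \cite{Cesi} for complete bipartite
graphs. The argument of \S\ref{sec:max} compares the norms of
antisymmetrizations of an eigenvector, which \cite{BBKL} does for
single edges. Theorem \ref{thm:bai} itself is not used.

\section{The Laplacian of a representation}\label{sec:def}

All representations are real and orthogonal, and $A\le B$ means that
$B-A$ is positive semi-definite. We use the branching rule, Young's
rule and the Littlewood-Richardson rule freely; see \cite{Sagan}.

For a Young diagram $\nu$, write $\ell(\nu)$ for its number of rows,
$\nu'$ for its transpose, and $\bar\nu$ for the diagram obtained by
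deleting its first row. The \emph{content} of the box in row $i$ and
column $j$ is $j-i$, and $c(\nu)$ is the sum of the contents of
$\nu$. For $U\subseteq V$ and $v\notin U$, put
$$
T_U=\sum_{\{a,b\}\subseteq U}(ab),\qquad
\Delta_U=\binom{|U|}2-T_U,\qquad X_v^U=\sum_{u\in U}(uv).
$$

The isotypic components of a representation under $\Sym_U$ are
labelled by diagrams, and we call the label the \emph{shape} of $U$.
A function of the shape is regarded as an operator. The shapes of two
nested or disjoint sets can be prescribed simultaneously, and the
shape of a subset is contained in the shape of the set.

\begin{theorem}[Frobenius, Jucys, Murphy; see \cite{OV}]
\label{thm:content}
If $U$ has shape $\nu$, then $T_U$ acts as $c(\nu)$. Hence $X_v^U$
acts as the content of the box that must be added to the shape of $U$
to obtain the shape of $U\cup\{v\}$. \qed
\end{theorem}

In particular, if $N\subseteq U$ and $\nu$ denotes the shape of
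$U\cup\{v\}$, then
\begin{equation}\label{eq:star}
1-\ell(\nu)\le X_v^N\le\nu_1-1 .
\end{equation}

Let $\delta(\nu)=\binom{|\nu|}2+c(\nu)$, the scalar by which
$\sum_{a<b}(1+(ab))$ acts on $[\nu]$. Summing contents gives, when
$U$ has shape $\nu$,
\begin{equation}\label{eq:complete}
\Delta_U=|U|\,(|U|-\nu_1)-\delta(\bar\nu)
=|U|\,(\ell(\nu)-1)+\delta(\overline{\nu'}).
\end{equation}
Note that $\Delta_V$ acts on $[\mu]$ as $n\tau_\mu$.

\begin{lemma}\label{lem:delta}
Adding a box to $\nu$ increases $\delta$ by at least
$|\nu|-\ell(\nu)$. If $\nu$ is a column, then $\delta(\nu)=0$.
Otherwise $\delta(\nu)\ge|\nu|$, with equality for
$\nu=(2,1,\dots,1)$. If $\nu\supseteq(2,2)$, then
$\delta(\nu)\ge2|\nu|-2$.
\end{lemma}

\begin{proof}
The increase is $|\nu|$ plus the content of the new box. This content
is at least $-\ell(\nu)$, with equality if the box starts a new row.
Now build $\nu$ box by box from the empty diagram, from $(2)$, where
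$\delta=2$, or from $(2,2)$, where $\delta=6$.
\end{proof}

\section{Split graphs}\label{sec:split}

In this section and the next two, $G$ is a split graph, with a clique
$K$ of size $r$ and a co-clique $S$ of size $s=n-r$. For $i\in K$,
let $N_i$ be the set of neighbors of $i$ in $S$. We study
$$
H=\Delta_G-e(K,S)=\Delta_K-\sum_{i\in K}X_i^{N_i},
$$
where $e(K,S)$ is the number of edges between $K$ and $S$. If $r=0$
or $s=0$, then $H=r\tau_\mu$ on $[\mu]$. So we assume $r,s\ge1$.

A \emph{sector} of $[\mu]$ is the subspace on which $K$ has a given
shape $\nu$ and $S$ has a given shape $\rho$. The operator $H$ mixes
the sectors, but we can bound it by operators that preserve them.

For $i\in K$, let $\Pi_i$ be the projection on the subspace where
the box added to the shape of $S$ by $i$ starts a new row. For
$v\in S$, let $\Pi_v'$ be the projection on the subspace where the
box added to the shape of $K$ by $v$ lies in the first row. The
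averages
$$
\Pi=\frac1r\sum_{i\in K}\Pi_i,\qquad \Pi'=\frac1s\sum_{v\in S}\Pi_v'
$$
commute with $\Sym_K\times\Sym_S$ and lie between $0$ and $1$. The
operator
$$
T=T_V-T_K-T_S=\sum_{i\in K}X_i^S=\sum_{v\in S}X_v^K
$$
is a scalar on each sector.

Applying \eqref{eq:star} to each $X_i^{N_i}$ gives
\begin{equation}\label{eq:first}
H\le\Delta_K+r\bigl(\ell(\rho)-1+\Pi\bigr).
\end{equation}
We can also write $H=\Delta_K-T+\sum_{v\in S}X_v^{M_v}$, where $M_v$
is the set of non-neighbors of $v$ in $K$. Then \eqref{eq:star} gives
\begin{equation}\label{eq:second}
H\le\Delta_K-T+s\bigl(\nu_1-1+\Pi'\bigr).
\end{equation}

\begin{proposition}\label{prop:generic}
On every $[\mu]$ we have $H\le r\tau_\mu+rs/n$. If $\mu_3\ge3$, then
$H\le r\tau_\mu$.
\end{proposition}

\begin{proof}
Add $s$ times \eqref{eq:first} to $r$ times \eqref{eq:second}, and
subtract $r\Delta_V=r(\Delta_K+\Delta_S+rs-T)$. Use the first formula
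of \eqref{eq:complete} for $\Delta_K$ and the second for $\Delta_S$.
The result is
\begin{equation}\label{eq:mixed}
nH-r\Delta_V\le rs\Bigl(\Pi+\Pi'-1-\frac{\delta(\bar\nu)}r
-\frac{\delta(\overline{\rho'})}s\Bigr).
\end{equation}
The right-hand side is at most $rs$, which proves the first claim.

Put $h_\nu=\nu_1+\ell(\nu)$ and $h_\rho=\rho_1+\ell(\rho)$. By
Theorem \ref{thm:content}, $X_i^S\le\rho_1-h_\rho\Pi_i$ and
$X_v^K\ge-\ell(\nu)+h_\nu\Pi_v'$. Summing over $i$ and $v$ and
eliminating $T$, we get
\begin{equation}\label{eq:joint}
\frac{h_\rho}s\Pi+\frac{h_\nu}r\Pi'
\le\frac{\rho_1}s+\frac{\ell(\nu)}r .
\end{equation}
Suppose that $\mu_3\ge3$. In every sector $\mu_3\le\nu_2+\rho_2$ by
the Littlewood-Richardson rule, so $\nu$ or $\rho$ is not a hook.

If $\nu$ is not a hook, then $h_\nu\le r$, and so
$(1-h_\nu/r)\Pi'\le1-h_\nu/r$. Also $(1-h_\rho/s)\Pi\le1-\rho_1/s$.
Adding these to \eqref{eq:joint} and using Lemma \ref{lem:delta},
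$$
\Pi+\Pi'\le1+\frac{r-\nu_1}r\le1+\frac{\delta(\bar\nu)}r .
$$
If $\rho$ is not a hook, we add instead
$(1-h_\rho/s)\Pi\le1-h_\rho/s$ and
$(1-h_\nu/r)\Pi'\le1-\ell(\nu)/r$, and obtain
$$
\Pi+\Pi'\le1+\frac{s-\ell(\rho)}s
\le1+\frac{\delta(\overline{\rho'})}s .
$$
So the right-hand side of \eqref{eq:mixed} is at most $0$ on every
sector.
\end{proof}

For two rows, a slightly different average of the same two bounds
works.

\begin{proposition}\label{prop:tworow}
If $\mu=(n-k,k)$ with $k\ge2$, then $H\le r\tau_\mu$ on $[\mu]$.
\end{proposition}

\begin{proof}
Here $\Delta_V=k(n-k+1)\ge2n-2$ and $n\ge4$. If $r\le2$, then $G$ is
an edge-disjoint union of $r$ stars, and \eqref{eq:star} gives
$H\le\binom r2+r\le3r/2\le r\tau_\mu$. Assume $r\ge3$.

The sectors have $\nu=(r-j,j)$ and $\rho=(s-l,l)$ with $j+l\le k$.
On such a sector $\Delta_K=j(r-j+1)$ and $\Delta_S=l(s-l+1)$. Put
$\Theta=rs-T=\Delta_V-\Delta_K-\Delta_S$.

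No box lies in a third row. So if $l\ge1$, then $\Pi=0$,
$\Delta_S\ge s$ and $X_i^S\le s-1$, whence $\Theta\ge r$. If $l=0$,
then $X_i^S=s-(s+1)\Pi_i$. In both cases
$X_v^K=j-1+(r-2j+1)\Pi_v'$, so that
$$
\Theta-sj=s(r-2j+1)(1-\Pi')\ge0 .
$$
Therefore \eqref{eq:first} and \eqref{eq:second} become
$$
H\le\Delta_K+
\begin{cases}\Theta/(s+1),&l=0,\\ r,&l\ge1,\end{cases}
\qquad
H\le\Delta_K+(\Theta-sj)\frac{r-2j}{r-2j+1}.
$$
Let $\epsilon=\Theta$ if $l=0$, and $\epsilon=r$ if $l\ge1$. Adding
the two bounds with weights $s+1$ and $r-1$ gives
$$
nH-r\Delta_V\le sj(2-j)-(\Theta-\epsilon)
-\frac{(r-1)(\Theta-sj)}{r-2j+1}.
$$
The right-hand side is at most $0$ if $j\ne1$. For $j=1$ it equals
$2s+\epsilon-2\Theta$. If $l=0$, this is at most $0$ because
$\Theta\ge2n-2-r\ge2s$. If $l\ge1$, then
$$
\Theta\ge s+l(r-2)+2(k-l-1),
$$
since equality holds for $k=l+1$ and each further increase of $k$
raises $\Delta_V$ by at least $2$. So $2\Theta\ge2s+r$, unless $r=3$,
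$k=2$ and $l=1$.

This leaves $r=3$, $k=2$, $n\ge5$, where $r\tau_\mu=6-6/n$. For
$n\ge6$, the theorem of \cite{BBKL} quoted in the introduction gives
$\Delta_G\le|E|+2$ on $[\mu]$, that is, $H\le5$. For $n=5$, the
sectors are $(j,l)=(0,0),(1,0),(1,1)$. The two bounds above are
$(\frac83,6)$, $(\frac{14}3,\frac92)$ and $(6,\frac72)$ on these
sectors, and in each case their mean is less than $\frac{24}5$.
\end{proof}

Proposition \ref{prop:generic} allows an excess of $rs/n$ for the
diagrams without a $3\times3$ square. Part (1) of the Main Theorem
needs the following two lemmas, which are proved in
\S\ref{sec:tokens} and \S\ref{sec:max}. In both, $k=n-\mu_1$.

\begin{lemma}\label{lem:thick}
If $\mu_3\ge2$, then $H\le rk$ on $[\mu]$.
\end{lemma}

\begin{lemma}\label{lem:thin}
If $\mu_3\le1$, then $H\le rk$ on $[\mu]$.
\end{lemma}

\section{The token method}\label{sec:tokens}

We prove Lemma \ref{lem:thick}. Think of a point of $V^k$ as a
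placement of tokens $1,\dots,k$. Let $\sigma_{tu}$ denote the
transposition of $t$ and $u$, acting on the representation
$[\bar\mu]$ of $\Sym_k$. Let $\mathcal M$ be the space of functions
$f\colon V^k\to[\bar\mu]$ that vanish when two tokens share a vertex,
and for which exchanging the positions of $t$ and $u$ has the same
effect as applying $\sigma_{tu}$ to the value. As a representation of
$\Sym_n$, this space is induced from $[\bar\mu]\otimes[n-k]$, so it
contains $[\mu]$. We bound $H$ on all of $\mathcal M$.

Regard $\mathcal M$ as a subspace of
$(\reals^V)^{\otimes k}\otimes[\bar\mu]$. For a matrix $A$ on
$\reals^V$, let $A_t$ be its action on the $t$-th factor. It commutes
with every $\sigma_{uw}$.

Fix $i\in K$ and $f\in\mathcal M$. Write $f=f_0+f_1+\dots+f_k$, where
$f_0$ is the restriction of $f$ to the placements with $i$ empty, and
$f_t$ its restriction to those with token $t$ on $i$. Let $P$ be the
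orthogonal projection on the vectors supported in $N_i$, and $W$ the
orthogonal projection on those among them that have sum zero.

\begin{lemma}\label{lem:tokenstar}
With this notation,
$$
-\langle f,X_i^{N_i}f\rangle\le
\Bigl\langle f_0,\sum_tP_tf_0\Bigr\rangle
+\sum_{t=1}^k\Bigl\langle f_t,
\Bigl(1-\sum_{u\ne t}W_u\sigma_{tu}\Bigr)f_t\Bigr\rangle .
$$
\end{lemma}

\begin{proof}
We may assume $D=|N_i|\ge1$. Let $z=\mathbf 1_{N_i}/\sqrt D$, so that
$P=W+zz^T$, and put $g=\sum_t(ze_i^T)_tf$. A transposition $(iv)$
fixes a placement if both vertices are empty, moves a token if exactly
one is occupied, and exchanges two tokens otherwise. Hence
$$
\langle f,X_i^{N_i}f\rangle=
\Bigl\langle f_0,\Bigl(D-\sum_tP_t\Bigr)f_0\Bigr\rangle
+2\sqrt D\,\langle f_0,g\rangle
+\sum_{t\ne u}\langle f_t,P_u\sigma_{tu}f_t\rangle .
$$
For $t\ne u$, the operator $(e_iz^T)_t(ze_i^T)_u$ is the exchange of
the factors $t$ and $u$ followed by $(e_ie_i^T)_t(zz^T)_u$. So
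$$
\|g\|^2=\sum_{t=1}^k\|f_t\|^2
+\sum_{t\ne u}\langle f_t,(zz^T)_u\sigma_{tu}f_t\rangle .
$$
Now use $-2\sqrt D\,\langle f_0,g\rangle\le D\|f_0\|^2+\|g\|^2$.
\end{proof}

Split $f$ according to the set $J$ of tokens that lie in $S$. Put
$j=|J|$ and $a=k-j$. Let $\alpha$ and $\beta$ be the shapes in
$[\bar\mu]$ of the complement of $J$ and of $J$, respectively.

The projections $W_u$ preserve this splitting, commute with each
other, and vanish for $u\notin J$. After diagonalizing them, the sum
$\sum_uW_u\sigma_{tu}$, for $t\notin J$, is a direct sum of operators
$\sum_{u\in J'}\sigma_{tu}$ with $J'\subseteq J$. Apply
\eqref{eq:star} in $\Sym_k$, first to $J'$ and then to
$J\setminus J'$. This gives
\begin{equation}\label{eq:labels}
-\sum_uW_u\sigma_{tu}\le\ell(\beta),\qquad
-\sum_uW_u\sigma_{tu}\le\mu_2-1-\sum_{u\in J}\sigma_{tu}.
\end{equation}

Next consider $\Delta_K$. The pairs of $K$ that carry two tokens
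contribute $\sum_{t<u,\ t,u\notin J}(1-\sigma_{tu})
=a(a-1)-\delta(\alpha)$. Those that carry one token contribute
$a(r-a)$ minus the quadratic form of $\sum_tA_t$, where $A$ is the
adjacency matrix of the clique. As $A$ has no eigenvalue below $-1$,
$$
\Delta_K\le a(a-1)-\delta(\alpha)+a(r-a)+a=ra-\delta(\alpha).
$$

Sum Lemma \ref{lem:tokenstar} over $i\in K$. Each of the $r-a$ empty
vertices of $K$ contributes at most $j$. For each $J$ we may use
either inequality in \eqref{eq:labels}. Since
$$
\sum_{t\notin J,\ u\in J}(1+\sigma_{tu})
=\delta(\bar\mu)-\delta(\alpha)-\delta(\beta),
$$
the two choices bound $H$ by operators whose $J$-parts are
\begin{gather}
rk-\delta(\alpha)-a\bigl(j-\ell(\beta)-1\bigr),\label{eq:boundA}\\
rk-\bigl(\delta(\bar\mu)-\delta(\beta)\bigr)+\mu_2a .\label{eq:boundB}
\end{gather}

The expression \eqref{eq:boundA} is at most $rk$ if $\beta$ is not a
column. By Lemma \ref{lem:delta}, the same holds if $\alpha$ is not a
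column. If both are columns, then $\mu_2\le2$. So \eqref{eq:boundA}
settles every $J$ when $\mu_2\ge3$. It also settles $J=\emptyset$,
since then $\alpha=\bar\mu\supseteq(2,2)$.

Finally let $\mu_2=2$ and $j\ge1$, and use \eqref{eq:boundB}. We need
$\delta(\bar\mu)-\delta(\beta)\ge2a$. If $\beta\supseteq(2,2)$, each
of the $a$ boxes of $\bar\mu/\beta$ increases $\delta$ by at least
$2$. Otherwise $\beta$ is a column or $(2,1,\dots,1)$, so
$\delta(\beta)\le2j-2$, while $\delta(\bar\mu)\ge2k-2$. This proves
Lemma \ref{lem:thick}.

\section{The maximum principle}\label{sec:max}

We prove Lemma \ref{lem:thin}. Let $\psi\in[\mu]$ be an eigenvector
of $H$ with eigenvalue $\eta$. For $C\subseteq V$, let $P_C$ be the
orthogonal projection on the vectors that are antisymmetric under
$\Sym_C$. For a partition $\pi$ of $V$ into non-empty blocks, put
$P_\pi=\prod_{C\in\pi}P_C$.

By Young's rule, $P_\pi=0$ if $\pi$ has fewer than $\mu_1$ blocks,
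and $P_\pi\ne0$ if the blocks are the columns of a tableau of shape
$\mu$. By irreducibility, the images of the latter projections span
$[\mu]$. Among the partitions with exactly $\mu_1$ blocks, choose
$\pi$ to maximize
$$
\Phi(\pi)=\|P_\pi\psi\|^2\prod_{C\in\pi}|C| .
$$
The maximum is positive, and we normalize $\|P_\pi\psi\|=1$. Put
$$
y_{uv}=\bigl\langle P_\pi\psi,(1+(uv))\psi\bigr\rangle .
$$
Then $y_{uv}=0$ if $u$ and $v$ lie in the same block. In general
$y_{uv}\ge0$, because
$\|P_\pi(uv)\psi\|=\|P_{(uv)\pi}\psi\|\le1$ by maximality.

\begin{lemma}\label{lem:cross}
Let $C,C'$ be distinct blocks of $\pi$, and let $A\subseteq C$ and
$B\subseteq C'$. The sum of $y_{uv}$ over the pairs
$(u,v)\in C\times C'$ with $u\in A$ or $v\in B$ is at least
$|A|+|B|$.
\end{lemma}

\begin{proof}
We first express the $y_{uv}$ through a linear and a quadratic set
function. Let $U=C\cup C'$ and $m=|U|$. Let $\xi$ be the image of
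$\psi$ under the projections of all the other blocks. Twist the
action of $\Sym_U$ by the sign, so that antisymmetrizers become
symmetrizers and $1+(uv)$ becomes $1-(uv)$.

For $\emptyset\ne J\subsetneq U$, the projection
$P_JP_{U\setminus J}$ kills all constituents except those of the form
$[m-t,t]$. Only $t\le2$ can occur, because $\mu_2'\le2$. The component
of $\xi$ with $t=0$ vanishes, because merging $C$ and $C'$ leaves
fewer than $\mu_1$ blocks. The components with $t=1$ and $t=2$ can be
written as families $(g_v)_{v\in U}$ and
$(h_{uv})_{\{u,v\}\subseteq U}$ of vectors in Euclidean multiplicity
spaces, with
$$
\sum_vg_v=0,\qquad \sum_{v\ne u}h_{uv}=0\quad\text{for all }u .
$$
For $m\le3$ we take $h=0$. Define
$$
g(J)=\sum_{v\in J}g_v,\qquad h(J)=\sum_{\{u,v\}\subseteq J}h_{uv},
\qquad w(J)=(|J|-1)(m-|J|-1).
$$
If $w(J)=0$, then $h(J)=0$, and terms with denominator $w(J)$ are to
be omitted.

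In $[m-1,1]$ and $[m-2,2]$, the invariants of
$\Sym_J\times\Sym_{U\setminus J}$ are spanned by the projections of
the indicator functions of $J$ and of $\binom J2$. These projections
have squared norms
$$
\frac{|J|(m-|J|)}m\qquad\text{and}\qquad
\frac{|J|(m-|J|)\,w(J)}{2(m-1)(m-2)} .
$$
So, after rescaling $g$ and $h$, the function
$$
F(J)=\|g(J)\|^2+\frac{\|h(J)\|^2}{w(J)}
$$
is the value of $\Phi$ at the partition in which $C,C'$ are replaced
by $J,U\setminus J$, divided by $\Phi(\pi)$. Thus $F(J)\le F(C)=1$.
Put $p=|C|-1$ and $q=|C'|-1$, so that $w(C)=pq$. For $u\in C$ and
$v\in C'$, the same description gives
\begin{equation}\label{eq:y}
y_{uv}=g(C)\cdot\bigl(g(C)-g(C-u+v)\bigr)
+\frac{h(C)\cdot\bigl(h(C)-h(C-u+v)\bigr)}{pq}.
\end{equation}

We have $g(C)-g(C-u+v)=g_u-g_v$. Put $\partial_u=h(C)-h(C-u)$ and
$\partial_v=h(C)-h(C+v)$. Then
$h(C)-h(C-u+v)=\partial_u+\partial_v+h_{uv}$. By the relations on
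$h$, the sum of this over $v\in C'$ is $2h(C)+q\,\partial_u$, and its
sum over $u\in C$ is $2h(C)+p\,\partial_v$. Also
$\sum_{u\in C}\partial_u=2h(C)$. It follows that
$$
\sum_{C\times C'}y_{uv}
=m\|g(C)\|^2+2(m-1)\frac{\|h(C)\|^2}{pq}\ge m .
$$
This proves the lemma if $A=C$ or $B=C'$.

Otherwise put $a=|A|$, $b=|B|$, $a_0=p-a\ge0$ and $b_0=q-b\ge0$.
Subtract $(a+b)F(C)$ from the sum in the lemma. By \eqref{eq:y} and
the row and column sums just found, the difference is
$$
R=g(C)\cdot g^*+\frac{h(C)\cdot h^*}{pq},
$$
where
\begin{align*}
g^*={}&(b_0+1)g(A)-(a_0+1)g(B),\\
h^*={}&(a+b+1)h(C)+b_0\sum_{u\in A}\partial_u
+a_0\sum_{v\in B}\partial_v\\
&-h(C\setminus A)-h(C\cup B)+h((C\setminus A)\cup B).
\end{align*}
We must show that $R\ge0$.

Write $h^*=\gamma h(C)-\sum_Jc_Jh(J)$, where $J$ runs over a list of
sets with $C\setminus A\subseteq J\subseteq C\cup B$. Suppose that we
have weights $\omega_J>0$ such that each $u\in A$ is omitted by sets
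of total weight $b_0+1$, and each $v\in B$ is contained in sets of
total weight $a_0+1$. Then $g^*=\sum_J\omega_J(g(C)-g(J))$, and so
$$
2g(C)\cdot g^*\ge\sum_J\omega_J\bigl(\|g(C)\|^2-\|g(J)\|^2\bigr).
$$
Such weights exist, for example on the sets $C-u$ and $C+v$. If
$pq=0$, this already gives $R\ge0$. If $pq>0$, use
$$
\frac{2c_J\,h(C)\cdot h(J)}{pq}\le\omega_J\frac{\|h(J)\|^2}{w(J)}
+\frac{c_J^2\,w(J)}{\omega_J\,pq}\,\frac{\|h(C)\|^2}{pq}
$$
to obtain
$$
2R\ge\sum_J\omega_J\bigl(F(C)-F(J)\bigr)+Z\,\frac{\|h(C)\|^2}{pq},
$$
where
$$
Z=2\gamma-\sum_J\Bigl(\omega_J+\frac{c_J^2\,w(J)}{\omega_J\,pq}\Bigr).
$$
So it is enough to find weights with $Z\ge0$. By symmetry we may
assume $a\ge b$. Note that $w(C-u)=(p-1)(q+1)$ and
$w(C+v)=(p+1)(q-1)$.

\smallskip
\emph{Case 1: $b=0$.} Here
$h^*=\sum_{u\in A}\bigl((q+1)h(C)-q\,h(C-u)\bigr)$. Give each $C-u$
the weight $q+1$. Then $Z=a\bigl(q+1-q(p-1)/p\bigr)\ge0$.

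\smallskip
\emph{Case 2: $a=b=1$ and $p,q\ge2$.} With $A=\{u\}$ and $B=\{v\}$,
$$
h^*=(p+q+1)h(C)-q\,h(C-u)-p\,h(C+v)+h(C-u+v).
$$
Give the last three sets the weights $q-1$, $p-1$ and $1$. Then
$$
Z=\frac{p-q}{pq}\bigl(\varphi(p)-\varphi(q)\bigr),\qquad
\varphi(x)=x+2+\frac2{x-1}.
$$
As $\varphi$ is non-decreasing on the integers $x\ge2$, we have
$Z\ge0$.

\smallskip
\emph{Case 3: all other values.} Here $b\ge1$. Take $h^*$ as
displayed, with $\gamma=a+b+1+ab_0+ba_0$. Give each $C-u$ the weight
$b_0$ and each $C+v$ the weight $a_0$, dropping sets of weight zero.
Give the weight $\frac12$ to each of $C\setminus A$, $C\cup B$ and
$(C\setminus A)\cup B$. The values of $w$ on these three sets are
$a_0(q+a)$, $b_0(p+b)$ and $(a_0+b)(b_0+a)$. Expanding,
\begin{align*}
pq\,Z={}&ab_0^2+ba_0^2+\bigl(a+b-\tfrac{11}2\bigr)a_0b_0
+\bigl(3ab+b^2-\tfrac b2-4a\bigr)a_0\\
&+\bigl(3ab+a^2-\tfrac a2-4b\bigr)b_0
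+ab\bigl(2a+2b-\tfrac32\bigr).
\end{align*}
If $a=b=1$, then $a_0b_0=0$, say $b_0=0$, and
$pq\,Z=a_0^2-\frac12a_0+\frac52>0$. If $a\ge2$, then
\begin{align*}
pq\,Z&\ge2b_0^2-\tfrac52a_0b_0+a_0^2-aa_0+2a^2\\
&=2\bigl(b_0-\tfrac58a_0\bigr)^2+\tfrac18(a_0-4a)^2
+\tfrac3{32}a_0^2\ge0 .\qedhere
\end{align*}
\end{proof}

We return to the eigenvalue $\eta$. Define $\hat y_{uv}=y_{uv}$ if
$u$ and $v$ are both in $K$, $\hat y_{uv}=\min(y_{uv},1)$ if exactly
one of them is, and $\hat y_{uv}=0$ otherwise. Then
\begin{align*}
\eta=\langle P_\pi\psi,H\psi\rangle
&=\sum_{\{u,v\}\subseteq K}(2-y_{uv})
+\sum_{i\in K}\sum_{v\in N_i}(1-y_{iv})\\
&\le r(n-1)-\sum_{\{u,v\}\subseteq V}\hat y_{uv}.
\end{align*}

Fix two blocks $C$ and $C'$. Let $A$ be the set of $u\in K\cap C$
such that $y_{uv}\le1$ for all $v\in S\cap C'$, and define
$B\subseteq K\cap C'$ in the same way. On the pairs summed in Lemma
\ref{lem:cross} we have $\hat y=y$. Every other vertex of
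$K\cap(C\cup C')$ lies in a further pair of $C\times C'$, whose
second vertex is in $S$ and on which $\hat y=1$. These pairs are
distinct. Hence
$$
\sum_{C\times C'}\hat y_{uv}\ge|K\cap C|+|K\cap C'| .
$$
Summing over all pairs of blocks gives
$\sum\hat y_{uv}\ge r(\mu_1-1)$. Therefore
$\eta\le r(n-\mu_1)=rk$, which proves Lemma \ref{lem:thin}.

\section{Proof of the Main Theorem}

The sharp inequality for split graphs is invariant under taking
complements, provided that the diagram is transposed.

\begin{proposition}\label{prop:complement}
The inequality $H\le r\tau_\mu$ holds on $[\mu]$ for all split graphs
if and only if the inequality $H\le r\tau_{\mu'}$ holds on $[\mu']$
for all split graphs.
\end{proposition}

\begin{proof}
We have
$$
H-\frac rn\Delta_V
=\Bigl(\frac rnT_V-\sum_{uv\in E}(uv)\Bigr)-\frac{rs}2 .
$$
The complement of $G$ is a split graph with clique $S$. Passing to it
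changes the sign of the expression in parentheses, and so does
tensoring with the sign representation.
\end{proof}

Fix $\mu$, and suppose that $\tau$ is a number such that $H\le r\tau$
on $[\mu]$ for all split graphs. Let $G$ be an arbitrary graph. Put
$K=\{v:d_v>\tau\}$ and $S=V\setminus K$. Form the split graph
$\widehat G$ by adding all missing edges inside $K$ and deleting the
$e(S)$ edges inside $S$. Since $0\le1-(uv)\le2$, on $[\mu]$ we have
$$
\Delta_G\le\Delta_{\widehat G}+2e(S)\le|K|\tau+e(K,S)+2e(S)
=\sum_{v\in V}\min(d_v,\tau).
$$

By Lemmas \ref{lem:thick} and \ref{lem:thin} we may take $\tau=k$,
which gives part (1). By Proposition \ref{prop:generic} we may take
$\tau=\tau_\mu+1$, which gives part (2).

For part (3) we need $\tau=\tau_\mu$. For hooks, $\tau_\mu=k$ and
Lemma \ref{lem:thin} applies. For the other diagrams with two rows or
two columns, use Propositions \ref{prop:tworow} and
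\ref{prop:complement}. For the diagrams that contain a $3\times3$
square, use Proposition \ref{prop:generic}. The complete graph shows
that no smaller number works. This proves the Main Theorem.

\begin{proof}[Proof of Corollary \ref{cor:tokens}]
The Laplacians of $\widetilde F_k(G)$ and $F_k(G)$ are the actions of
$\Delta_G$ on the functions on labelled and unlabelled placements.
By Young's rule, the constituents of the first space are the $[\mu]$
with $\mu_1\ge n-k$. Apply part (1) for the upper bound and Theorem
\ref{thm:bacher} for the lower bound. The constituents of the second
space are the $[n-j,j]$ with $j\le k$. Apply part (3), noting that
$\tau_{(n-j,j)}=j(n-j+1)/n$ increases with $j\le n/2$.
\end{proof}

We expect that part (3) holds for every $\mu$. This amounts to the
inequality
$$
\Delta_G\le\frac{|K|}n\Delta_V+\sum_{v\notin K}d_v
$$
in the group algebra, for every graph $G$ and every $K\subseteq V$.
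Proposition \ref{prop:generic} proves it up to the additional term
$|K|(n-|K|)/n$. The exact inequality remains open for the diagrams
that contain a $2\times2$ square but no $3\times3$ square, and have
at least three rows and three columns.

\end{document}
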